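\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{float}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Fl}{\mathbb F_\ell}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[$N=1$ Heisenberg--Virasoro characters]{Characters of the $N=1$ super Heisenberg--Virasoro algebra at level zero in all characteristics different from two}
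\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the characters of the irreducible highest weight modules for the $N=1$ Heisenberg--Virasoro algebra at level zero, in the Neveu--Schwarz and Ramond sectors, over any field of characteristic $\ell\neq2$. The only modules left out are those which factor through the super Virasoro algebra. This extends the theorem of Adamovi\'c, Jandri\'c and Radobolja for the Neveu--Schwarz sector over $\C$. In positive characteristic the formula acquires an extra factor, produced by a central extension which is absent in characteristic zero. For $\ell=0$ we also list all submodules of the Verma modules. This gives the characters of all highest weight modules and proves the conjecture of the same authors on embeddings of Verma modules.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The $N=1$ Heisenberg--Virasoro algebra \cite{AJR1} is spanned by the modes of a Virasoro field $L$, a current $\alpha$, and their odd partners $G$ and $\Psi$. At level zero the modes of $\alpha$ and $\Psi$ supercommute, so they cannot be split off as a tensor factor. For the even subalgebra, the irreducible characters at level zero were found by Y.~Billig \cite{B}, and the theory was developed with free fields in \cite{AR1}, \cite{AR2}.

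D.~Adamovi\'c, B.~Jandri\'c and G.~Radobolja \cite{AJR2} treated the super case. They work over $\C$, in the Neveu--Schwarz sector, with central charge $c_{L,\alpha}\ne0$, and they write the eigenvalue of $\alpha_0$ as $h_\alpha=(1+p)c_{L,\alpha}$. Their main theorem says that for $p\in\Z\setminus\{0\}$ the irreducible character is the Verma character multiplied by $1-q^{|p|/2}$ if $p$ is odd, and by $1-q^{|p|}$ if $p$ is even. For odd $p$, the structure of Verma modules is partly conjectural there.

In this paper we extend that theorem in three ways: to both sectors over any field of characteristic different from two, to all highest weight modules in characteristic zero, and to a formula for Lie superalgebra cohomology.

\subsection*{Characters of $L(h)$}
Let $\kk$ be a field of characteristic $\ell\neq2$. The odd modes are indexed by $\eps+\Z$, where $\eps=\frac12$ (Neveu--Schwarz sector) or $\eps=0$ (Ramond sector). We use the parameters
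\[
c=c_{L,\alpha},\qquad b=h_\alpha-c_{L,\alpha},\qquad c_L=3\gamma,\qquad h_*=\frac{\gamma-2\eps}{8},
\]
and we put $p=b/c$ when $c\ne0$. Let $V(h)$ be the Verma module and $L(h)$ its irreducible graded quotient (see Section \ref{prelim}). Characters are normalised to start at $q^0$. Write
\[
[\ell]_x=1+x+\dots+x^{\ell-1}\quad(\ell>0),\qquad [0]_x=(1-x)^{-1},
\]
and define
\begin{equation}\label{P}
P(q)=\prod_{\substack{n\in\Z\\ n(b-nc)\ne0\text{ in }\kk}}[\ell]_{q^{|n|}}\ \prod_{\substack{s\in\eps+\Z\\ b-2sc\neq0\text{ in }\kk}}(1+q^{|s|}).
\end{equation}

\begin{theorem}\label{main}
Assume that $(b,c)\neq(0,0)$. Then $\ch L(h)=P(q)\,\Theta(q)$, where
\[
\Theta(q)=\begin{cases}
\displaystyle\prod_{a\geq1,\ \ell\nmid a}[\ell]_{q^{\ell a}}&\text{if $\ell\geq5$, $c\neq0$ and $p\in\Fl\setminus\{0\}$},\\[16pt]
\displaystyle\prod_{\substack{s\in\eps+\Z_{\geq0}\\ s=0\text{ in }\kk}}(1+q^{s})&\text{if $b=0$ and $h\neq h_*$},\\[20pt]
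\ 1&\text{otherwise.}
\end{cases}
\]
\end{theorem}

For $\kk=\C$, $\eps=\frac12$ and $p\in\Z\setminus\{0\}$, this is the theorem of \cite{AJR2}. The factor $P(q)$ is what one would guess from that theorem, by discarding the degenerate oscillators and truncating $\ell$-th powers. The guess is wrong for $\ell\geq5$ and $p\in\Fl\setminus\{0\}$. In that case the commuting modes $L_{\ell a}$ give rise to a Heisenberg algebra of level $-\frac34p^2$, which contributes $\Theta$. For $\ell=3$ this level vanishes.

The proof has four steps.
\begin{itemize}
\item We filter $L(h)$ so that the associated graded module is $\cF\otimes B$, where $\cF$ is a Fock space with character $P(q)$.
\item We show that $B$ is a highest weight module for a central extension $\widehat\fs$ of the subalgebra spanned by the degenerate modes of $L$ and $G$.
\item We show that singular vectors in $B$ lift to $L(h)$. Hence $B$ has none of positive degree.
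\item We compute the central extension and read off $\ch B=\Theta(q)$.
\end{itemize}

\subsection*{The structure of Verma modules}
Let $\ell=0$. Call an integer $p\neq0$ \emph{fermionic} if $p/2\in\eps+\Z$, and \emph{bosonic} otherwise. So fermionic means odd in the Neveu--Schwarz sector, and even in the Ramond sector. Put $\Delta=|p|/2$ for fermionic $p$, and $\Delta=|p|$ for bosonic $p$. Let $v$ be the highest weight vector of $V(h)$. Isomorphisms are understood up to a shift of degree and parity.

\begin{theorem}\label{structure}
Assume that $\ell=0$ and $(b,c)\neq(0,0)$.
\begin{enumerate}
\item $V(h)$ is reducible if and only if either $c\ne0$ and $p\in\Z\setminus\{0\}$, or $\eps=0$, $b=0$ and $h=h_*$. In the second case the only proper non-zero submodule is generated by $G_0v$.
\item Let $p\in\Z\setminus\{0\}$ be bosonic or negative. The non-zero submodules of $V(h)$ form a single chain
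\[
V(h)\supset V(h+\Delta)\supset V(h+2\Delta)\supset\cdots.
\]
Every non-zero homomorphism $V(h')\to V(h)$ is injective.
\item Let $p>0$ be fermionic. There are polynomials $\xi=\alpha_{-p}+\cdots$ and $\psi=\Psi_{-p/2}+\cdots$ in the negative modes of $\alpha$ and $\Psi$ such that the proper non-zero submodules of $V(h)$ are exactly
\[
N_{m,n}=\langle \xi^mv,\ \xi^n\psi v\rangle,\qquad 0\leq n<m\leq\infty,
\]
where $\xi^\infty=0$. With $q^\infty=0$ we have
\[
\ch V(h)/N_{m,n}=\frac{1-q^{mp}+q^{p/2}(1-q^{np})}{1+q^{p/2}}\,\ch V(h).
\]
The singular vectors are the multiples of $v$ and of $\xi^n\psi v$, $n\geq0$. No proper submodule is a Verma module.
\end{enumerate}
\end{theorem}

For $\eps=\frac12$, part (1) follows from the determinant formula of \cite{AJR1}. In the same sector, \cite{AJR2} gives the structure for even $p$ and, for odd $p>0$, families of singular and subsingular vectors and the maximal submodule. The injectivity in (2) for odd $p<0$ is conjectured there; a related claim appears as a remark without proof. Parts (2) and (3) prove that conjecture and the embedding diagrams for Verma modules proposed in \cite{AJR2}.

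The characters for $p$ and $-p$ coincide, but their cohomological refinements need not. Let $\g_+$ be the subalgebra spanned by the positive modes, together with $\Psi_0$ when $\eps=0$.

\begin{theorem}\label{cohom}
Assume that $\ell=0$, $c\ne0$ and $p\in\Z\setminus\{0\}$. Then
\[
\sum_{i\geq0}z^i\ch H^i(\g_+,L(h))=\begin{cases}
\dfrac{1+zq^{|p|}}{1-zq^{|p|/2}}&\text{if $p<0$ is fermionic},\\[10pt]
1+zq^{\Delta}&\text{otherwise.}
\end{cases}
\]
\end{theorem}

At $z=-1$ both expressions become $1-q^\Delta=\ch L(h)/\ch V(h)$.

\subsection*{Related work}
Our filtration refines an idea of Billig \cite{B}, who used the Heisenberg pairs $(L_n,\alpha_{-n})$ and leading terms for the degree in $\alpha$. The passage to $\widehat\fs$ is in the spirit of Mackey's little group method. Subtracting quadratic operators is the usual coset construction \cite{GKO}, and the resulting cocycle is of the type studied in \cite{KP}.

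Over $\C$, simple smooth modules for the present algebra are studied in \cite{LPXZ}, and Verma modules for the related $N=1$ BMS algebra in \cite{JLPZ}. In positive characteristic, $\ell$-centres and restricted quotients appear in \cite{LM} and \cite{AW} for free fields, in \cite{JLM} for the Virasoro algebra, in \cite{JMW} for the super Virasoro algebra, and in \cite{HZ} for the planar Galilean conformal algebra. We know of no earlier character formula for the present algebra in positive characteristic or in the Ramond sector.

\subsection*{What remains open}
If $b=c=0$, then $\alpha$ and $\Psi$ act as zero on $L(h)$, which is therefore a module for the Neveu--Schwarz or Ramond algebra. Over $\C$ its character is known \cite{IK}. For $\ell>0$ our method says nothing about this case. We also do not describe the submodule lattice of $V(h)$ for $\ell>0$.

\section{Preliminaries}\label{prelim}

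\subsection{The algebra and its highest weight modules}
For $m\in\frac12\Z$ and $a\in\kk$, we write $m\equiv a$ if $a$ is the image of $m$ in $\kk$. The subscripts $m,n$ run over $\Z$, and $s,t$ run over $\eps+\Z$. All brackets are superbrackets.

\begin{definition}
Fix $\gamma,b,c\in\kk$. The Lie superalgebra $\g$ has even basis $K$, $L_n$, $\alpha_n$ $(n\neq0)$ and odd basis $G_s$, $\Psi_s$. The element $K$ is central, and we put $\alpha_0=(b+c)K$. The $\alpha_n$ and $\Psi_s$ supercommute with each other, and
\begin{align*}
[L_m,L_n]&=(m-n)L_{m+n}+\delta_{m+n,0}\tfrac{m^3-m}{4}\gamma K,\\
[G_s,G_t]&=2L_{s+t}+\delta_{s+t,0}(s^2-\tfrac14)\gamma K,\\
[L_m,\alpha_n]&=-n\alpha_{m+n}-\delta_{m+n,0}(m^2+m)cK,\\
[G_s,\Psi_t]&=\alpha_{s+t}+\delta_{s+t,0}(2t-1)cK,\\
[L_m,G_s]&=(\tfrac m2-s)G_{m+s},\\
[L_m,\Psi_s]&=-(\tfrac m2+s)\Psi_{m+s},\qquad [G_s,\alpha_n]=-n\Psi_{s+n}.
\end{align*}
\end{definition}

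These are the relations of \cite{AJR2} at level zero, with the central elements specialised. The algebra is defined over $\Z[\frac12][\gamma,b,c]$ and is free over this ring. Hence $[x,[x,x]]=0$ for odd $x$, and the PBW theorem holds also for $\ell=3$.

We call the basis vectors \emph{generators}, and their subscripts \emph{modes}. The \emph{positive} generators are those of mode $>0$, together with $\Psi_0$ if $\eps=0$. They span a subalgebra $\g_+$. The \emph{negative} generators are those of mode $<0$, together with $G_0$ if $\eps=0$.

The Verma module $V=V(h)$ is generated freely by an even vector $v$ with
\[
\g_+v=0,\qquad L_0v=hv,\qquad Kv=v.
\]
Since $\Psi_0^2=0$, the condition $\Psi_0v=0$ excludes no irreducible module. We grade $V$ by $\frac12\Z_{\geq0}$, so that $v$ has degree $0$ and a generator of mode $m$ lowers the degree by $m$. \emph{Homogeneous} means homogeneous for both degree and parity, and submodules are spanned by homogeneous vectors. The character $\ch M$ is the generating series of the dimensions by degree. Thus
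\begin{equation}\label{chV}
\ch V=\prod_{n\neq0}(1-q^{|n|})^{-1}\prod_{s\in\eps+\Z}(1+q^{|s|}).
\end{equation}
The even part of degree $0$ is $\kk v$, so $V$ has a unique irreducible graded quotient $L=L(h)$. A \emph{singular} vector is a non-zero homogeneous vector killed by $\g_+$. There is none of positive degree in $L$.

\begin{lemma}\label{centre}
Let $\ell>0$ and $n\not\equiv0$. Then $L_n^\ell$ and $\alpha_n^\ell$ act as zero on $L$.
\end{lemma}
\begin{proof}
We first check that both elements are central in $U(\g)$. For even $x$ we have $\ad(x^\ell)=(\ad x)^\ell$, and $(\ad\alpha_n)^2=0$ on $\g$. For $T=L,G,\alpha,\Psi$, put $\mu=1,\frac12,0,-\frac12$ respectively. Then
\[
(\ad L_n)^jT_k\in\prod_{i=0}^{j-1}\big((\mu-i)n-k\big)\,T_{k+jn}+\kk K.
\]
For $j=\ell$ the factors run through $\Fl$, so $(\ad L_n)^\ell T_k\in\kk K$. This vanishes unless $T_k$ is even and $k=-\ell n$. In that case the factor with $i=\mu\in\{0,1\}$ is zero, so already $(\ad L_n)^3T_k=0$.

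If $Z$ is one of the two central elements, then $Zv$ has non-zero degree and is killed by $\g_+$. Hence $Zv=0$ in $L$, and $ZL=0$.
\end{proof}

\subsection{Regular and degenerate generators}
Denote the generators $L_n$ and $G_s$ by $X_i$, $i\in I$. Let $d_i$ be the mode and $|i|$ the parity of $X_i$. For $X_i\neq L_0$, define its \emph{partner} $Y_i$ to be $\alpha_{-n}$ if $X_i=L_n$, and $\Psi_{-s}$ if $X_i=G_s$. One of $X_i,Y_i$ is positive and the other is negative. We have
\begin{equation}\label{nu}
[L_n,\alpha_{-n}]=n(b-nc)K,\qquad [G_s,\Psi_{-s}]=(b-2sc)K.
\end{equation}
Call $i$, $X_i$ and $Y_i$ \emph{regular} if $[X_i,Y_i]\neq0$, and \emph{degenerate} otherwise. We count $L_0$ as degenerate. Define
\begin{itemize}
\item $\fa$, the span of all $Y_i$;
\item $\fz$, the span of the degenerate $Y_i$;
\item $\fs$, the span of $K$ and the degenerate $X_i$.
\end{itemize}

\begin{lemma}\label{stab}
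We have $[\fs,\fa]\subset\fa$, $[\g,\fz]\subset\fa$, $[\fs,\fs]\subset\fs$ and $[\fs,\fz]\subset\fz$.
\end{lemma}
\begin{proof}
Note that $[X_i,Y_j]\in\fa$ for $i\neq j$. So a combination $x$ of $K$ and the $X_i$ lies in $\fs$ if and only if $[x,\fa]\subset\fa$. Likewise, $y\in\fa$ lies in $\fz$ if and only if $[\g,y]\subset\fa$. This gives the first two inclusions, and the other two follow by the Jacobi identity.
\end{proof}

\section{Filtration and oscillators}

\subsection{The associated graded algebra}
Define the \emph{order} of a generator by
\[
\ord T=\begin{cases}1&\text{if $T$ is a regular $X_i$},\\ 0&\text{if }T\in\fs,\\ -1&\text{if }T\in\fa.\end{cases}
\]
By Lemma \ref{stab} this is a Lie superalgebra filtration. The associated graded algebra $\bar\g$ has basis $\bar T$, where $T$ runs over the generators. We identify $\fs$ and $\fz$ with their images in $\bar\g$. Then $\fs$ is a subalgebra of $\bar\g$, and $\fz$ is an ideal.

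The element $K$ and the regular $\bar X_i,\bar Y_i$ span a Heisenberg superalgebra $\cH$, whose only non-zero brackets are those in \eqref{nu}. It supercommutes with $\fz$.

Let $F_kV$ be the span of the PBW monomials in negative generators, applied to $v$, whose total order is at most $k$. Reordering a monomial never raises its order, so $T\,F_kV\subset F_{k+\ord T}V$. The filtration is finite in each degree, and $\bar V=\gr V$ is the Verma module for $\bar\g$, generated by the class $\bar v$ of $v$. The \emph{symbol} of $w\neq0$ is its class in $\gr_kV$, where $k$ is minimal with $w\in F_kV$.

Submodules and quotients of $V$ carry the induced filtrations, and passing to $\gr$ preserves characters. Since $F_{-1}V$ is zero in degree $0$, the $\bar\g$-module $\gr L$ is generated by $\bar v\neq0$.

\subsection{The Fock space}
Call a monomial \emph{restricted} if each odd factor occurs at most once and, when $\ell>0$, each even factor occurs fewer than $\ell$ times.

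An $\cH$-module is \emph{admissible} if it is graded by degree (in $\frac12\Z_{\geq0}$), parity and order, $K$ acts as $1$, and, when $\ell>0$, the $\ell$-th powers of the even regular generators act as zero. By Lemma \ref{centre}, $\gr L$ is admissible. If $\ell=0$, so is $\gr N$ for every submodule $N\subset V$.

Let $\cF$ be the admissible Fock module. Its basis consists of the restricted monomials in the negative regular generators, applied to a vacuum vector $\mathbf 1$. By \eqref{nu},
\[
\ch\cF=P(q).
\]
For an admissible module $M$, let $\Omega(M)$ be the joint kernel of the positive regular generators. Part (1) of the next lemma is standard; compare \cite[\S9.13]{K} and \cite{LM}.

\begin{lemma}\label{fock}
Let $M$ be admissible.
\begin{enumerate}
\item The natural map $\cF\otimes\Omega(M)\to M$ is an isomorphism.
\item For each positive regular generator $T$, let $\phi(T)\in M$ have the degree, parity and order of $\bar Tu$, for vectors $u$ of one fixed degree, parity and order. Assume that
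\[
\bar T\phi(T')=(-1)^{|T||T'|}\bar T'\phi(T)\quad\text{for all }T,T'.
\]
If $\ell>0$, assume also that $\bar T^{\ell-1}\phi(T)=0$ for even $T$. Then there is such a vector $u$ with $\phi(T)=\bar Tu$ for all $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $T$, and let $T^*\in\cH$ be the multiple of its partner with $[\bar T,T^*]=1$. If $T$ is odd, the pair acts through a matrix algebra of size $2$. If $T$ is even and $\ell>0$, it acts through a matrix algebra of size $\ell$. If $T$ is even and $\ell=0$, it acts through a Weyl algebra with $\bar T$ locally nilpotent.

In each case, a subspace stable under the pair is the tensor product of the kernel of $\bar T$ with the span of the restricted powers of $T^*$, and $\bar T$ acts as $\partial/\partial T^*$. Different pairs supercommute, and only finitely many $\bar T$ act non-trivially below a given degree. This proves (1).

On such a subspace, the image of $\bar T$ in the three cases is respectively $\ker\bar T$, $\ker\bar T^{\ell-1}$ and the whole subspace. For odd $T$ the hypothesis with $T'=T$ gives $\bar T\phi(T)=0$.

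Let $T_1,\dots,T_r$ be the positive regular generators whose mode is at most the prescribed degree of $u$. For all other $T$, both $\phi(T)$ and $\bar Tu$ vanish. Suppose that $\phi(T_1)=\dots=\phi(T_{j-1})=0$. Then $\phi(T_j)$ lies in the joint kernel $M'$ of $\bar T_1,\dots,\bar T_{j-1}$, which is stable under $\bar T_j$ and $T_j^*$. So $\phi(T_j)=\bar T_ju_j$ for some $u_j\in M'$ with the prescribed gradings. Replace $\phi(T)$ by $\phi(T)-\bar Tu_j$ and continue. The sum of the $u_j$ proves (2).
\end{proof}

\subsection{The central extension}\label{sug}
Let $M$ be an admissible quotient of $\bar V$, graded by order, with $\fz M=0$. For regular $i$, let $Q_i$ be the multiple of $\bar Y_i$ with $[Q_i,\bar X_j]=\delta_{ij}$. For $x\in\fs$ put
\[
\rho(x)=\sum_{i\text{ regular}}:\![x,\bar X_i]\,Q_i\!:\ ,
\]
where normal ordering moves a positive factor to the right, with the usual sign. The sum is finite on each vector. It acts on $M=\cF\otimes\Omega(M)$ through the first factor, and it preserves the order.

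By construction $[\rho(x),\bar X_j]=[x,\bar X_j]$. The operators $[\rho(x),Q_j]$ and $[x,Q_j]$ are both combinations of the $Q_i$. By the Jacobi identity they have the same brackets with every $\bar X_i$, so they are equal. Therefore
\[
\hat x=x-\rho(x)
\]
supercommutes with $\cH$, and so acts through the factor $\Omega(M)$.

The operator $[\rho(x),\rho(y)]-\rho([x,y])$ on $\cF$ also supercommutes with $\cH$. As $\Omega(\cF)=\kk\mathbf 1$, it is a scalar $\omega(x,y)$. For generators $x,y$, this scalar vanishes unless they have equal parity and opposite modes. Since $\hat x$ and $\hat y$ supercommute with $\rho(\fs)$, we get
\begin{equation}\label{hat}
[\hat x,\hat y]=\widehat{[x,y]}-\omega(x,y).
\end{equation}
Let $\widehat\fs$ be the space $\fs$ with the bracket $[x,y]-\omega(x,y)K$.

\begin{proposition}\label{vac}
$\Omega(M)$ is a highest weight $\widehat\fs$-module generated by $\bar v$, with $\hat L_0\bar v=h\bar v$. It is concentrated in order $0$. If $x\in\fs$ is positive, then $\hat x=x$ on $\Omega(M)$.
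\end{proposition}
\begin{proof}
The module $M$ is generated from $\bar v$ by $\cH$ and the operators $\hat x$. Hence $M=\cF\otimes U(\widehat\fs)\bar v$, and $\Omega(M)=U(\widehat\fs)\bar v$. Each $\hat x$ has order $0$. Finally, $\rho(x)\mathbf 1=0$ if $x=L_0$ or if $x$ has positive mode.
\end{proof}

\begin{lemma}\label{anomaly}
Assume that $(b,c)\neq(0,0)$.
\begin{enumerate}
\item Let $\ell>0$ and $a\geq1$. Then $[\hat L_{\ell a},\hat L_{-\ell a}]=-\frac34ap^2$ if $c\neq0$ and $p\in\Fl$. Otherwise this bracket is zero.
\item Let $b=0$, $t\geq0$ and $t\equiv0$. Then $[\hat G_t,\hat G_{-t}]=2(\hat L_0-h_*)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x,y\in\fs$ be generators of equal parity and of modes $m>0$ and $-m$. For $d_i>0$, define $\lambda_i$ by $[x,[y,X_i]]=\lambda_iX_i$. We claim that
\begin{equation}\label{omega}
-\omega(x,y)=\sum_{\substack{i\text{ regular}\\ 0<d_i\leq m}}(-1)^{|i|}\lambda_i.
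\end{equation}
Indeed, $\omega(x,y)\mathbf 1=\rho(x)\rho(y)\mathbf 1$, and $\rho(y)\mathbf 1$ is the sum of $[y,\bar X_i]Q_i\mathbf 1$ over the indices in \eqref{omega}. For these indices $X_i\neq x$, so $[x,Q_i]$ is a multiple of a positive generator and kills $\mathbf 1$. Hence $\rho(x)$ sends the $i$-th term to $\lambda_i\bar X_iQ_i\mathbf 1=-(-1)^{|i|}\lambda_i\mathbf 1$. This proves \eqref{omega}.

(1) Take $x=L_m$ and $y=L_{-m}$ with $m=\ell a$. Then $[x,y]=0$ and $\lambda_i=d_i^2$ in $\kk$. The even modes in $(0,m]$ cover each element of $\Fl$ exactly $a$ times, and so do the odd modes. So the sum of $(-1)^{|i|}d_i^2$ over all $i$ with $0<d_i\leq m$ is zero. The degenerate indices contribute to this sum only if $c\neq0$ and $p\in\Fl$, and then they contribute $a(p^2-p^2/4)$. Now apply \eqref{hat} and \eqref{omega}.

(2) We have $[G_t,G_{-t}]=2L_0-\frac{\gamma}{4}K$. Let $t>0$, $x=G_t$ and $y=G_{-t}$. The defining relations give $\lambda_i=-d_i$ in $\kk$ for both parities. The degenerate indices have $d_i\equiv0$, so
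\[
-\omega(x,y)=\sum_{0<s\leq t}s-\sum_{0<n\leq t}n .
\]
This is $0$ if $\eps=0$, and $\frac t2+\frac14\equiv\frac14$ if $\eps=\frac12$. In both cases $-\omega(x,y)=\eps/2$, which gives the claim.

If $t=0$, then $\eps=0$ and $G_0$ is degenerate. So $\cF$ has no odd vector of degree $0$. Hence $\rho(G_0)\mathbf 1=0$ and $\omega(G_0,G_0)=0$, as required.
\end{proof}

\section{The $q$--character of $L(h)$}

\subsection{The ideal $\fz$ acts as zero}\label{Csec}
Let $C$ be the free supercommutative algebra on the negative $Y_i$, identified with $Cv\subset V$. The positive $Y_i$ act on $C$ as zero, and the positive $X_i$ act by superderivations. The kernel $R$ of the map $C\to L$ is a graded ideal which is stable under $\g_+$.

\begin{lemma}\label{CR}
The restricted monomials in the negative regular $Y_i$ form a basis of $C/R$. Moreover, $\fz$ acts as zero on $\gr L$.
\end{lemma}
\begin{proof}
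The corresponding monomials in the $\bar Y_i$, applied to $\bar v$, are linearly independent in $\cF\otimes\bar v\subset\gr L$. So these monomials are linearly independent in $C/R$.

For the opposite bound, regard a PBW monomial of total mode $d$ in $U(\g_+)$ as a linear form on the degree $d$ part of $C/R$, with values in the degree $0$ part $\kk$. Since $L$ has no singular vector of positive degree, induction on $d$ shows that these forms separate points.

Order the factors with the degenerate $X_i$ on the left, the regular $X_i$ in the middle and the $Y_i$ on the right. A monomial gives the zero form in each of the following cases.
\begin{itemize}
\item It contains some $Y_i$.
\item It begins with a degenerate $X_i$. Indeed, by Lemma \ref{stab} such an $X_i$ maps $C$ into positive degrees.
\item It contains the $\ell$-th power of an even regular $X_i$ (Lemma \ref{centre}).
\end{itemize}
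Only the restricted monomials in the positive regular $X_i$ remain. Passing to partners matches them with the monomials in the statement. This proves the first claim.

Let $Y_j$ be negative and degenerate. Modulo $R$, it is a combination of basis monomials of the same degree and parity. No other generator of $\fa$ has this degree and parity, so each of these monomials has at least two factors. Thus $Y_jv\in F_{-2}L$, which means that $\bar Y_j\bar v=0$. The positive elements of $\fz$ also kill $\bar v$. Since $\fz$ is an ideal of $\bar\g$, it kills $\gr L$.
\end{proof}

Section \ref{sug} therefore applies to $\gr L$. We write
\[
\gr L=\cF\otimes B,\qquad B=\Omega(\gr L).
\]

\subsection{Lifting singular vectors}

\begin{proposition}\label{lift}
No non-zero homogeneous vector of positive degree in $B$ is killed by all positive elements of $\widehat\fs$.
\end{proposition}
\begin{proof}
Suppose that $\beta$ is such a vector. By Proposition \ref{vac} and Lemma \ref{CR}, it has order $0$ and is killed by all positive generators of $\bar\g$. Choose a homogeneous representative $w\in F_0L$ of $\beta$. Then, with $k=1$,
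\begin{equation}\label{approx}
Tw\in F_{\ord T-k}L\quad\text{for all positive generators }T.
\end{equation}
We show that if \eqref{approx} holds for some $k\geq1$, then it holds for $k+1$ after $w$ is changed by an element of $F_{-k}L$.

Let $\phi(T)$ be the class of $Tw$ in $\gr_{\ord T-k}L$, and extend $\phi$ linearly to the positive part of $\bar\g$. Applying the commutation relations to $w$ gives
\begin{equation}\label{cocycle}
\bar T\phi(T')-(-1)^{|T||T'|}\bar T'\phi(T)=\phi([\bar T,\bar T']).
\end{equation}
The right side is zero when $T$ and $T'$ are both regular. If $\ell>0$ and $T$ is even and regular, then $T^\ell w=0$ by Lemma \ref{centre}, so $\bar T^{\ell-1}\phi(T)=0$.

By Lemma \ref{fock}(2), there is $u\in F_{-k}L$, of the same degree and parity as $w$, whose class $\bar u$ satisfies $\phi(T)=\bar T\bar u$ for all positive regular $T$. Replace $w$ by $w-u$. Then \eqref{approx} and \eqref{cocycle} still hold, and now $\phi$ vanishes on the regular generators.

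Let $y\in\fz$ be a positive generator. For every positive regular $T$ we have $[\bar T,y]=0$, so $\bar T\phi(y)=0$ by \eqref{cocycle}. Hence $\phi(y)\in B$. But $\phi(y)$ has order $-1-k$, while $B$ is concentrated in order $0$. So $\phi(y)=0$.

Let $x\in\fs$ be a positive generator. For every positive regular $T$, the bracket $[\bar T,x]$ is a multiple of a positive generator which is regular or lies in $\fz$. So $\bar T\phi(x)=0$ by \eqref{cocycle}. Hence $\phi(x)$ lies in $B$ and has order $-k$, and it vanishes too.

Thus $\phi=0$, which is \eqref{approx} for $k+1$. The filtration is finite in each degree, so after finitely many steps $\g_+w=0$. The symbol of $w$ is still $\beta$. So $w$ is a singular vector of positive degree in $L$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Since $\ch L=P(q)\ch B$, we must show that $\ch B=\Theta(q)$.

\emph{The case $b\neq0$.} Here $G_0$, if present, is regular. So the degree $0$ part of $B$ is $\kk\bar v$. By Proposition \ref{lift}, $B$ is the irreducible graded highest weight $\widehat\fs$-module with $\hat L_0\bar v=h\bar v$.

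If $c\neq0$, let $\fu$ be the span of the $L_n$ with $n\equiv p$ and the $G_s$ with $s\equiv p/2$. If $c=0$, let $\fu=0$. By \eqref{nu}, $\fs$ is spanned by $\fu$, $K$ and the $L_n$ with $n\equiv0$.

Let $y\in\fu$ and $x\in\fs$, $x\ne K$, be generators of equal parity. The sum of their modes is $\equiv p$ or $\equiv2p$, so it is non-zero in $\kk$. Therefore $[x,y]\in\fu$ and $\omega(x,y)=0$. The odd part of $\fs$ lies in $\fu$. So $\fu$ is an ideal of $\widehat\fs$.

The irreducible highest weight module of $\widehat\fs/\fu$ with highest weight $h$ is also one for $\widehat\fs$, so it is isomorphic to $B$. By Lemma \ref{anomaly}(1), the quotient $\widehat\fs/\fu$ is abelian unless $\ell\geq5$, $c\ne0$ and $p\in\Fl$. When it is abelian, $B=\kk\bar v$.

In the remaining case the quotient is a Heisenberg algebra, with
\[
[\hat L_{\ell a},\hat L_{\ell a'}]=-\tfrac34p^2a\,\delta_{a+a',0}.
\]
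Its irreducible graded highest weight module is the Fock module whose basis consists of the restricted monomials in the $\hat L_{-\ell a}$ with $a\geq1$ and $\ell\nmid a$. This gives the first line in the definition of $\Theta$.

\emph{The case $b=0$.} Now $c\neq0$, and $\fs$ is spanned by $K$ and the $L_n$, $G_s$ with $n\equiv0$, $s\equiv0$. These $L_n$ are central in $\fs$. By Lemma \ref{anomaly}(1) with $p=0$, they remain central in $\widehat\fs$. So $\hat L_0=h$ on $B$, and Proposition \ref{lift} shows that $\hat L_n=0$ on $B$ for $n\neq0$. By Lemma \ref{anomaly}(2),
\[
[\hat G_s,\hat G_t]=2(h-h_*)\,\delta_{s+t,0}\quad\text{on }B.
\]
Hence $B$ is spanned by products of distinct $\hat G_{-s}$, with $s\geq0$ and $s\equiv0$, applied to $\bar v$.

If $h\neq h_*$, these vectors are linearly independent. Indeed, applying the $\hat G_s$ with $s>0$ reduces a non-trivial relation to one involving only $\bar v$ and, if $\eps=0$, $\hat G_0\bar v$. These two vectors are non-zero and have opposite parities. This gives the second line in the definition of $\Theta$.

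If $h=h_*$, then $\hat G_{-s}\bar v=0$ for $s>0$ by Proposition \ref{lift}. If $\eps=0$, the vector $G_0v$ is killed by $\g_+$ and by $G_0$. It generates a proper submodule, so it is zero in $L$. Thus $B=\kk\bar v$. \qed

\begin{remark}
Omitting the odd generators, the same proof extends Billig's formula \cite{B} to $\ell\geq5$. In Lemma \ref{anomaly}(1) one uses $\sum_{n\in\Fl}n^2=0$, and the bracket becomes $-ap^2$. So for $(b,c)\ne(0,0)$ the irreducible character of the twisted Heisenberg--Virasoro algebra at level zero is the first product in \eqref{P}, multiplied by $\prod_{\ell\nmid a}[\ell]_{q^{\ell a}}$ exactly when $c\neq0$ and $p\in\Fl\setminus\{0\}$.
\end{remark}

\section{The structure of $V(h)$}

In this section $\ell=0$, and we prove Theorem \ref{structure}.

Comparing Theorem \ref{main} with \eqref{chV} gives the criterion in part (1). If $\eps=0$, $b=0$ and $h=h_*$, then $\ch V=2P$ and $\ch L=P$. The maximal submodule has character $P$ and contains the singular vector $G_0v$ of weight $h_*$. So it is irreducible, and part (1) follows.

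From now on let $c\neq0$ and $p\in\Z\setminus\{0\}$. Then
\[
\ch L=P=(1-q^\Delta)\ch V.
\]
By Lemma \ref{fock}, $\Omega(\bar V)$ has character $(1-q^{\Delta})^{-1}$. So it has a basis $e_0,e_1,\dots$ with $e_k$ of degree $k\Delta$. For a submodule $N\subset V$ put
\[
S(N)=\{k\geq0: e_k\in\gr N\}.
\]
Lemma \ref{fock}, applied to $\gr N$, gives
\begin{equation}\label{chN}
\ch N=P(q)\sum_{k\in S(N)}q^{k\Delta}.
\end{equation}

\begin{lemma}\label{inj}
We have $N\subset N'$ if and only if $S(N)\subset S(N')$. In particular, a submodule is determined by its character.
\end{lemma}
\begin{proof}
Use $\ch(N+N')+\ch(N\cap N')=\ch N+\ch N'$. By \eqref{chN}, every element of $S(N)\cap S(N')$ lies in $S(N\cap N')$. So $S(N)\subset S(N')$ implies that $\ch(N\cap N')=\ch N$, and hence $N\subset N'$. The converse is clear.
\end{proof}

\begin{lemma}\label{closed}
If $p$ is bosonic or negative, then $S(N)$ is stable under $k\mapsto k+1$. If $p>0$ is fermionic, then $S(N)$ is stable under
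\[
k\mapsto k+2,\qquad 2n\mapsto2n+1,\qquad 2n+2\mapsto 2n+1\qquad(k,n\geq0).
\]
\end{lemma}
\begin{proof}
Let $p<0$. The ideal $\fz$ is spanned by positive generators, so it kills $\bar V$, and Proposition \ref{vac} applies to $\bar V$. The algebra $\fs$ is spanned by $K$, $L_0$, $L_p$ and, for fermionic $p$, by $G_{p/2}$, with $\hat G_{p/2}^2=\hat L_p$. So we may take $e_k=\hat L_p^k\bar v$ for bosonic $p$, and $e_k=\hat G_{p/2}^k\bar v$ for fermionic $p$. The operators $\hat x$ preserve $\gr N$, and the claim follows.

Let $p>0$. Now $\fz$ is spanned by $\alpha_{-p}$ and, for fermionic $p$, by $\Psi_{-p/2}$. It supercommutes with $\cH$. So for bosonic $p$ we may take $e_k=\bar\alpha_{-p}^k\bar v$. For fermionic $p$ we may take
\[
e_{2n}=\bar\alpha_{-p}^n\bar v,\qquad e_{2n+1}=\bar\alpha_{-p}^n\bar\Psi_{-p/2}\bar v.
\]
In the latter case $[G_{p/2},\alpha_{-p}]=p\Psi_{-p/2}$ gives
\begin{equation}\label{Ge}
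\bar G_{p/2}\,e_{2n+2}=(n+1)p\,e_{2n+1}.
\end{equation}
The claim follows by applying $\fz$ and $\bar G_{p/2}$.
\end{proof}

\subsection{The case of bosonic or negative $p$}
The maximal submodule $N_1$ has character $q^\Delta\ch V$. Choose a non-zero homogeneous $u\in N_1$ of degree $\Delta$. If $\eps=0$ and $\Psi_0u\neq0$, replace $u$ by $\Psi_0u$. Then $u$ is singular.

By \eqref{chN} we have $1\in S(\langle u\rangle)$, so $\langle u\rangle=N_1$ by Lemmas \ref{inj} and \ref{closed}. Thus $N_1$ is a quotient of $V(h+\Delta)$. The characters agree, so $N_1\cong V(h+\Delta)$.

Iterating, we get submodules $N_k\cong V(h+k\Delta)$ with $S(N_k)=\{k,k+1,\dots\}$. By the two lemmas there are no other non-zero submodules. A non-zero homomorphism $V(h')\to V(h)$ has some $N_k$ as its image, and it is injective by comparison of characters. This proves part (2).

\subsection{The case of fermionic $p>0$}
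We use the algebra $C$ and the ideal $R$ of Section \ref{Csec}. Let $C^{\mathrm{reg}}$ be the subalgebra generated by the negative regular $Y_i$. By Lemma \ref{CR} there are unique homogeneous elements
\[
\xi\in R\cap(\alpha_{-p}+C^{\mathrm{reg}}),\qquad \psi\in R\cap(\Psi_{-p/2}+C^{\mathrm{reg}}),
\]
and we have
\[
C=C^{\mathrm{reg}}\otimes\kk[\xi]\otimes\Lambda(\psi),\qquad R=(\xi,\psi).
\]
Let $X_i$ be positive. Then $X_i\psi\in R$ has degree less than $p/2$, so it is zero. Also, $X_i\xi\in R$ has degree less than $p$, so it lies in $C\psi$. Since $X_i$ is a superderivation and $\psi^2=0$, we get
\begin{equation}\label{der}
X_i(\xi^n\psi)=0,\qquad X_i(\xi^m)\in C\,\xi^{m-1}\psi.
\end{equation}

For $0\leq n<m\leq\infty$, let $J_{m,n}$ be the ideal of $C$ generated by $\xi^m$ and $\xi^n\psi$. By \eqref{der} it is stable under the subalgebra
\[
\mathfrak p=\g_++\fa+\kk L_0+\kk K.
\]
Since $V=U(\g)\otimes_{U(\mathfrak p)}C$, the PBW theorem gives $N_{m,n}=U(\g)\otimes_{U(\mathfrak p)}J_{m,n}$. Hence
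\[
\ch N_{m,n}=\ch V\cdot\frac{\ch J_{m,n}}{\ch C}=P(q)\Big(\sum_{k\geq m}q^{kp}+\sum_{k\geq n}q^{kp+p/2}\Big).
\]
This is the character formula in part (3). It also shows that
\[
S(N_{m,n})=\{2k:k\geq m\}\cup\{2k+1:k\geq n\}.
\]
These are exactly the non-empty sets which do not contain $0$ and are stable under the maps in Lemma \ref{closed}. By Lemma \ref{inj}, the $N_{m,n}$ are all the proper non-zero submodules.

The vectors $\xi^n\psi v$ are singular by \eqref{der}. Conversely, the symbol of a singular vector lies in $\Omega(\bar V)$ and is killed by $\bar G_{p/2}$. By \eqref{Ge} it is a multiple of $e_0$ or of some $e_{2n+1}$. Subtract the multiple of $v$ or $\xi^n\psi v$ with the same symbol. The difference is killed by $\g_+$ and has the same degree but smaller order. As $\Omega(\bar V)$ is one-dimensional in this degree, the difference is zero.

Finally, $\xi^n\psi v$ generates $N_{\infty,n}$. Up to a power of $q$, the character of this submodule is $\ch V/(1+q^{p/2})$, so it is not a Verma module. This completes the proof of Theorem \ref{structure}. \qed

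\section{Cohomology of $L(h)$}

\begin{proof}[Proof of Theorem \ref{cohom}]
We use the standard cochain complex of $\g_+$ with values in $L$ (see \cite{F}). An $i$-cochain $f$ has degree $d$ if $f(T_1,\dots,T_i)$ has degree $d$ minus the sum of the modes of the $T_j$. It has order at most $k$ if
\[
f(T_1,\dots,T_i)\in F_{k+\sum_j\ord T_j}L.
\]
The differential preserves the degree and this filtration. For fixed $i$ and $d$ the space of cochains is finite-dimensional. Since $\gr L=\cF$, we get a convergent spectral sequence with first page $H^\bullet(\bar\g_+,\cF)$, whose differentials strictly lower the order.

The positive regular generators span an abelian ideal $\cH_+$ of $\bar\g_+$. The complex of $\cH_+$ with values in $\cF$ is a tensor product of polynomial de Rham complexes, each in one even or odd variable. Its cohomology is therefore $\kk\mathbf 1$. By the Hochschild--Serre spectral sequence,
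\[
H^\bullet(\bar\g_+,\cF)=H^\bullet(\mathfrak d,\kk),\qquad\text{where }\mathfrak d=\bar\g_+/\cH_+.
\]

Let $p>0$. Then $\mathfrak d$ is spanned by $L_p$ and, for fermionic $p$, by $G_{p/2}$, with $[G_{p/2},G_{p/2}]=2L_p$. For bosonic $p$ the Poincar\'e series is $1+zq^p$. For fermionic $p$ the cochain complex is $\Lambda(\lambda)\otimes\kk[\theta]$, where $\lambda$ and $\theta$ are dual to $L_p$ and $G_{p/2}$. The differential sends $\lambda$ to a non-zero multiple of $\theta^2$, so the series is $1+zq^{p/2}$. In both cases all classes have order $0$.

Let $p<0$. Then $\mathfrak d=\fz$ is abelian. It is spanned by $\alpha_{|p|}$ and, for fermionic $p$, by $\Psi_{|p|/2}$. The series is $1+zq^{|p|}$ for bosonic $p$, and $(1+zq^{|p|})/(1-zq^{|p|/2})$ for fermionic $p$. All classes in $H^i$ have order $i$.

In every case the order of the classes in $H^{i+1}$ is at least that of the classes in $H^i$. So all differentials of the spectral sequence vanish, and the theorem follows.
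\end{proof}

\appendix
\section{Figures}

The figures show the Verma modules for $\ell=0$ and $p\in\Z\setminus\{0\}$. An arrow $u\to u'$ means that $u'$ lies in the submodule generated by $u$. Every non-zero submodule is generated by at most two of the vectors shown.

\begin{figure}[H]
\centering
\begin{tikzcd}
v\arrow[r]&u_1\arrow[r]&u_2\arrow[r]&u_3\arrow[r]&\cdots
\end{tikzcd}
\caption{$p$ bosonic or negative. The singular vector $u_k$ generates $V(h+k\Delta)$.}
\end{figure}

\begin{figure}[H]
\centering
\begin{tikzcd}
v\arrow[r]&\xi v\arrow[r]\arrow[d]&\xi^2v\arrow[r]\arrow[d]&\xi^3v\arrow[r]\arrow[d]&\cdots\\
&\psi v\arrow[r]&\xi\psi v\arrow[r]&\xi^2\psi v\arrow[r]&\cdots
\end{tikzcd}
\caption{$p>0$ fermionic. The lower row consists of singular vectors. The vectors $\xi^mv$, $m\geq1$, are subsingular.}
\end{figure}

\end{document}
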